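\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem*{theorem2*}{Theorem 2}
\newtheorem*{theorem3*}{Theorem 3}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\Vect}{Vect}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Three-dimensional TQFTs via string-nets\\ for arbitrary finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be any finite tensor category. We define string-net spaces for surfaces with a three-dimensional framing, and we show that handle attachment makes them into a non-compact 3-dimensional topological quantum field theory (TQFT). The category need not be semisimple, pivotal, spherical or unimodular. The theory extends to all framed cobordisms exactly when $C$ is semisimple of non-zero global dimension. It descends to spin cobordisms when $C$ is unimodular, and to oriented cobordisms when $C$ has a twisted pivotal structure whose string-net space on the sphere is non-zero. For spherical categories it recovers the theories of Bartlett and of Costantino, Geer, Patureau-Mirand and Virelizier.
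\end{abstract}

\section{Introduction}
A 3-dimensional framed TQFT is a symmetric monoidal functor
\[
 Z : \Bord^{\mathrm{fr}}_{23} \rightarrow \Vect .
\]
An object of $\Bord^{\mathrm{fr}}_{23}$ is a closed oriented surface $\Sigma$ with an oriented trivialization of $T\Sigma\oplus\R$. A morphism is a framed 3-dimensional cobordism, up to diffeomorphism and homotopy of the framing relative to the boundary. A \emph{non-compact} TQFT is defined only on those cobordisms in which every component has non-empty incoming boundary. It still gives invariants of closed 3-manifolds, by removing a ball. We use the same terminology for spin and oriented cobordisms.

Bartlett \cite{Bar} showed that the string-net spaces of a spherical fusion category (see \cite{Kir}) form an oriented TQFT. He assigned linear maps to the surgery generators of Juh\'asz \cite{Juh} and identified the result with the Turaev-Viro theory. He named non-semisimple categories and non-spherical categories as two directions to pursue. Costantino, Geer, Patureau-Mirand and Virelizier \cite{CGPV} removed semisimplicity: every spherical finite tensor category gives a non-compact oriented TQFT. The resulting 3-manifold invariants have recently been compared with those of the Drinfeld center \cite{BCG}. Here \emph{spherical} means that the category is pivotal and has a non-degenerate two-sided modified trace, which forces it to be unimodular.

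Without these hypotheses, string-nets have been developed in dimension two. Pivotal categories give modular functors \cite{MSWY}, but in the non-spherical case the space of the sphere vanishes \cite{Run, CGPV}, which rules out a non-zero oriented TQFT. Non-pivotal categories give string-nets on surfaces with a progressive direction \cite{KST, HSS}. Ha\"ioun, Stewart and Sytilidis \cite{HSS} obtain an oriented two-dimensional theory from a twisted pivotal structure, and expect it to extend to dimension three when the space of the sphere is non-zero. On the other hand, Douglas, Schommer-Pries and Snyder \cite{DSPS} proved that fusion categories of non-zero global dimension give framed TQFTs through the cobordism hypothesis. Their results predict a non-compact framed theory for \emph{every} finite tensor category (see the introduction of \cite{HSS}).

In this paper we construct such a theory, by string-nets and surgery and without the cobordism hypothesis. The ground field $k$ is algebraically closed, of any characteristic. Our main results are the following.

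\begin{theorem}\label{thm1}
For every finite tensor category $C$, the string-net spaces $Z_C(\Sigma)$ are finite-dimensional, $Z_C(S^2)$ is one-dimensional, and the maps of Definition~\ref{def:maps} make $Z_C$ a non-compact framed TQFT. It extends to all framed cobordisms if and only if $C$ is semisimple of non-zero global dimension.
\end{theorem}

\begin{theorem}\label{thm2}
There is a scalar $q\in k^\times$, determined by $C$, such that changing the framing of $M$ in a ball by a generator of $\pi_3(SO(3))$ multiplies $Z_C(M)$ by $q^{\pm1}$. The theory descends to spin cobordisms if and only if $q=1$, and this holds whenever $C$ is unimodular.
\end{theorem}

In particular, every fusion category of non-zero global dimension, pivotal or not, gives a spin TQFT. A spin refinement of this kind is anticipated in \cite{DSPS}. In the next statement, $\alpha$ is the distinguished invertible object of $C$.

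\begin{theorem}\label{thm3}
Let $\beta$ be a twisted pivotal structure on $C$ (Definition~\ref{def:twisted}), with string-net spaces $Z_\beta(\Sigma)$ for oriented surfaces. Then $Z_\beta(S^2)\neq0$ if and only if $\beta\otimes\beta\cong\alpha$ compatibly with crossings. In that case $Z_\beta$ extends to a non-compact oriented TQFT whose pull-back to framed cobordisms is $Z_C$. For spherical $C$ and $\beta=\one$ this is the TQFT of \cite{CGPV}. For a spherical fusion category over $\mathbb C$ it is the TQFT of \cite{Bar}, and hence the Turaev-Viro theory.
\end{theorem}

The construction rests on the following picture. A framing of $T\Sigma\oplus\R$ gives a vector field on $\Sigma$ whose zeros have index $\pm2$. Away from the zeros one can draw string-nets with no pivotal structure. We let an $\alpha$-strand end at each zero, and the categorical Radford isomorphism \cite{ENO} lets the rest of the graph pass under it. A homotopy of framings then acts by laying its Pontryagin-Thom tangle on top of the string-net.

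Several ingredients come from earlier work. The link between the Radford isomorphism and $\pi_1(SO(3))$ is from \cite{DSPS}. Our derivation of that isomorphism follows the Nakayama functor approach of \cite{FSS}, and the pairing behind it is the twisted modified trace of \cite{GKP}. The admissibility condition is that of \cite{CGPV}, where one-sided chromatic maps are also constructed for all finite tensor categories. Defining each handle map by duality from the previous one is Walker's method \cite{Wal}. A non-semisimple version was announced by Reutter and Walker (see \cite{CGPV}), and a related oriented framework is given in \cite{Hai}. What is new here is the string-net theory for three-dimensional framings, its homotopy invariance, and the resulting TQFTs.

Three comparisons are not proved in this paper. We expect that for modules over a Hopf algebra our invariant of closed framed 3-manifolds is Kuperberg's \cite{Kup}, which would answer the gauge invariance question of \cite{CNW}. We do not compare $Z_C$ with the theories given by the cobordism hypothesis. Finally, Theorem~\ref{thm3} proves the statement expected in \cite{HSS} for our model of twisted string-nets, which uses vector fields, and we do not construct an isomorphism with their model, which uses Morse foliations.

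In Section~\ref{sec:nets} we construct the string-net spaces and prove their gluing and homotopy properties. Section~\ref{sec:surgery} recalls the Cerf theory that we need. In Section~\ref{sec:tqft} we define the handle maps, check the relations, and prove the three theorems.

\section{String-nets}\label{sec:nets}
Fix a finite tensor category $C$, which we take to be strict. We use the following facts from \cite[Chapters 4 and 6]{EGNO}. Projective and injective objects coincide, and they form a tensor ideal closed under duals. The top $\alpha$ of the injective hull $I$ of $\one$ is invertible, and $C$ is called \emph{unimodular} if $\alpha\cong\one$. Let $G$ be the direct sum of the indecomposable projectives, one from each isomorphism class. Then $G^*\cong G\cong\alpha\otimes G$.

\subsection{Graphical calculus without a pivotal structure}
A \emph{label} is an object $X$ together with an isomorphism $\varphi_X:X\to X^{**}$. No naturality is required. Tensor products and duals of labels are labels. We give $\one$ its canonical isomorphism and choose one for each of $\alpha$, $I$ and $G$. Let $\widehat C$ be the monoidal category whose objects are the labels and whose morphisms are \emph{all} morphisms of $C$.

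The isomorphism $\varphi_X$ makes $X^*$ a two-sided dual of $X$, so we have caps and cups of both orientations. A planar diagram with upright coupons, read from bottom to top, therefore has a value in $\widehat C$. This value is invariant under isotopies that keep the coupons upright, because these are generated by the interchange law and the zigzag identities (see \cite{JS}).

To let coupons turn, we equip each one with an \emph{angle} $\theta\in\R$ lifting the counterclockwise angle from the vertical to its own upward direction. To evaluate a diagram, we first rotate each coupon clockwise through its angle, dragging its edges along. The value is then invariant under all isotopies in which the angles vary continuously.

Write $\rho(\psi)$ for the value of a coupon $\psi$ with angle $2\pi$. Then $\rho$ is a linear monoidal automorphism of $\widehat C$ which fixes objects, caps and cups. The morphisms fixed by $\rho$ are those commuting with the $\varphi_X$. They form a pivotal category $C^\rho$, the pivotal cover of \cite{Shi}, and coupons from $C^\rho$ need no angle. If $C$ is pivotal and we use only the labels given by its pivotal structure, then $\rho$ is the identity.

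We rescale $\varphi_\alpha$ so that a counterclockwise $\alpha$-loop has value $1$. Since $\alpha$ is invertible, the clockwise loop also has value $1$, and each cap of $\alpha$ is inverse to the corresponding cup.

\subsection{The Radford crossing}
\begin{lemma}\label{lem:pairing}
For projective $P$ there are perfect pairings
\[
 t:\Hom(P,\alpha)\times\Hom(\one,P)\to k
\]
which are natural, meaning that $t(w\psi,u)=t(w,\psi u)$. Every natural family of pairings is a scalar multiple of $t$.
\end{lemma}
\begin{proof}
The contravariant functors $\Hom(-,\alpha)$ and $\Hom(\one,-)^*$ are one-dimensional on $I$ and vanish on the other indecomposable projectives. So they correspond to the same simple $\End(G)$-module, and Schur's lemma applies.
\end{proof}

For labels $X$ and $P$ with $P$ projective, let
\[
 R_X:\Hom(\one,X\otimes P)\to\Hom(\one,P\otimes X)
\]
be the bijection that leads the first leg of a coupon underneath it to the right-hand side.

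\begin{lemma}\label{lem:crossing}
There are isomorphisms $r_X:\alpha\otimes X\to X\otimes\alpha$, drawn as an $\alpha$-strand passing over $X$, with the following properties.
\begin{enumerate}
\item[(a)] They make $\alpha$ an object of the Drinfeld center of $C^\rho$.
\item[(b)] A coupon may be slid under an $\alpha$-strand, from the left of the strand to its right, provided that its angle is increased by $4\pi$.
\item[(c)] For $w:P\otimes X\to\alpha$, let $R'_Xw:X\otimes P\to\alpha$ be obtained by leading the input $X$ around the top of the coupon, under the output $\alpha$, to the left-hand side. Then $t(w,R_Xu)=t(R'_Xw,u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $R'_X$ by the equation in (c). It is a bijection, natural in $P$. Bending $X$ upwards turns it into a natural bijection
\[
 \Hom(P,\alpha\otimes X^*)\to\Hom(P,X^*\otimes\alpha).
\]
Since $G$ is a projective generator, this is composition with an isomorphism $r_{X^*}$. Every label is isomorphic in $C^\rho$ to a dual, so this defines $r$ and proves (c).

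The crossings are multiplicative because $R_{X\otimes Y}=R_YR_X$. By Lemma~\ref{lem:pairing}, $t(\rho w,\rho u)$ is a constant multiple of $t(w,u)$. Since $\rho$ commutes with $R_X$, it also commutes with $R'_X$, so the crossings are fixed by $\rho$.

Let $\psi:X\to Y$. The bent leg in $R_Xu$ turns through $+2\pi$, so $R_Y((\psi\otimes\id)u)=(\id\otimes\rho\psi)R_Xu$. Taking adjoints gives
\[
 (R'_Yw)(\psi\otimes\id)=R'_X\bigl(w(\id\otimes\rho\psi)\bigr).
\]
In the diagram for $R'$, the bent strand turns through $-2\pi$ on its way to $w$, and it passes from the left of the $\alpha$-strand to its right. Isotopy alone would bring $\psi$ to $w$ with angle $-2\pi$, but the equation says that it arrives with angle $+2\pi$. The difference is acquired at the crossing, which proves (b). For coupons in $C^\rho$, (b) is the naturality needed for (a).
\end{proof}

Define $q\in k^\times$ by $r_\alpha=q\cdot\id$. By (a) and our normalization, an oriented framed tangle labelled $\alpha$ can be drawn on top of any diagram. As long as it does not pass over a coupon, the value is unchanged by framed isotopy, by insertion of a zero-framed unknot, and by oriented saddle moves. A curl contributes a factor $q^{\pm1}$.

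\subsection{$C$-labelled graphs on framed surfaces}
Surfaces are compact and oriented, and may have boundary. A \emph{framing} of $F$ is an oriented trivialization $f$ of $TF\oplus\R$. It maps $T_xF$ to an oriented plane in $\R^3$, which is $T_{g(x)}S^2$ for a unique point $g(x)\in S^2$. We call $g$ the \emph{Gauss map}.

Fix a point $\infty\in S^2$ and a non-zero tangent vector $n$ there. Let $v_0$ be a vector field on $S^2$ which is constant and non-zero in a stereographic chart on $S^2\setminus\{\infty\}$. It has a zero of index $2$ at $\infty$. Put $v=f^{-1}(v_0\circ g)$, a vector field on $F$.

The framing is \emph{regular} if $\infty$ is a regular value of $g$ and is not attained on $\partial F$. The points of $g^{-1}(\infty)$ are then called \emph{punctures}. A puncture $p$ has a sign, that of $\det dg_p$, and a direction $n_p=dg_p^{-1}(n)$. The index of $v$ at $p$ is twice its sign.

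\begin{definition}
A \emph{$C$-labelled graph} on a regularly framed surface $F$ is an embedded graph with oriented labelled edges and with coupons labelled by morphisms of $\widehat C$, such that:
\begin{itemize}
\item each coupon has an \emph{angle}, that is, a homotopy class of paths of tangent directions from $v$ to its upward direction (we regard coupons as small enough to be points);
\item exactly one edge is attached to each puncture $p$, along $n_p$; it is labelled $\alpha$, and it points into $p$ if $p$ is positive and out of $p$ otherwise;
\item each component of $F$ contains an edge with a projective label.
\end{itemize}
Edges may end transversely on $\partial F$, where they determine a \emph{boundary condition} $c$. Boundary conditions carry no angles.
\end{definition}

\subsection{The string-net space}
A disk without punctures can be identified with a square so that $v$ is homotopic to the vertical field and all boundary points lie on the top side. A graph in the disk then has a value. Other choices change all values by one linear bijection, composed of rotations and a power of $\rho$. So it makes sense to say that a linear combination of graphs has value zero.

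\begin{definition}
The \emph{string-net space} $Z(F;c)=Z_C(F;c)$ is spanned by the $C$-labelled graphs with boundary condition $c$, subject to the following relations.
\begin{enumerate}
\item[N1.] Isotopic graphs are equal, where the angles vary continuously and the punctures and their directions are fixed.
\item[N2.] A combination of graphs which agree outside a disk without punctures is zero if its value in the disk is zero, provided that some projective edge in the same component of $F$ is not contained in the disk.
\item[N3.] An edge may be moved across a puncture, gaining or losing a crossing under the $\alpha$-edge attached there.
\end{enumerate}
\end{definition}

Framed diffeomorphisms act by pushing graphs forward, and disjoint unions go to tensor products.

\begin{lemma}[Disks]\label{lem:disk}
Let $D$ be a disk whose punctures have signs summing to $m$. Let $c$ consist of outgoing labels $X_1,\dots,X_l$, at least one of them projective. Then
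\[
 Z(D;c)\cong\Hom(\one,\alpha^{m}\otimes X_1\otimes\dots\otimes X_l).
\]
Attaching a coupon $\psi$ at a boundary point acts by a power of $\rho$ applied to $\psi$.
\end{lemma}
\begin{proof}
Join the punctures by disjoint arcs to the boundary interval between $X_l$ and $X_1$, leaving each $p$ along $-n_p$. Change $v$ in thin strips around these arcs to a nowhere zero field $v'$. Prolong each $\alpha$-edge along its arc, on top of the graph, and evaluate using $v'$.

When a coupon crosses a strip from left to right, $v'$ turns through $4\pi$ relative to $v$. The angle of the coupon with respect to $v'$ therefore drops by $4\pi$, and Lemma~\ref{lem:crossing}(b) restores it. So the evaluation respects N1. It respects N2, because the disk in N2 can be shrunk off the arcs, and it turns N3 into an isotopy.

Conversely, N3 pushes any graph off the arcs, and then N2 replaces it by a single coupon. Hence the evaluation is bijective.
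\end{proof}

Let $\gamma\subset F$ be a compact properly embedded 1-manifold avoiding the punctures and the labelled boundary points, and let $F_\gamma$ be $F$ cut along $\gamma$. A labelling of finitely many points of $\gamma$ is \emph{projective} if every component of $\gamma$ contains a projective label. In the next lemma the boundary condition on $\partial F$ is fixed and omitted.

\begin{lemma}[Gluing]\label{lem:glue}
The space $Z(F)$ is the quotient of $\bigoplus_c Z(F_\gamma;c,c)$, summed over projective labellings $c$ of $\gamma$, by the relations which move a graph in a thin collar of $\gamma$ from one side of $\gamma$ to the other.
\end{lemma}
\begin{proof}
We adapt the argument for pivotal categories \cite{Wal, RST} to construct an inverse to the gluing map. A graph which is transverse to $\gamma$ and induces a projective labelling has a class in the quotient. Suppose we apply one of N1--N3 in a small disk, outside which each component of $\gamma$ is crossed by a projective edge. Then the class does not change, because the collar relations let us push $\gamma$ off the disk.

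We extend this assignment to all graphs, treating the components of $\gamma$ one at a time. Fix an epimorphism $\varepsilon:G\to\one$. For projective $P$ the morphism $\id_P\otimes\varepsilon$ splits, and for any $X$ the morphism $\varepsilon\otimes\id_X$ lifts through $\id_X\otimes\varepsilon$. So N2 lets a projective edge sprout a new edge labelled $G$, which follows any given arc, passes the edges it meets by means of coupons, and ends on a coupon $\varepsilon$. We grow such an edge across the component in question.

If that component is already crossed by a projective edge, the new edge can be retracted without changing the class. Hence edges grown along disjoint arcs give the same class: grow both, and retract either one. Any two arcs are connected by a sequence in which consecutive arcs are disjoint, by repeated surgery at a first intersection point. So the class is independent of all choices.

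Finally, every isotopy is a composite of small ones, the disk in N2 can be shrunk, and the arcs can be chosen to avoid a small disk. So the class respects N1--N3.
\end{proof}

If $\gamma$ is a circle, the collar relations are generated by moving coupons across $\gamma$ and moving points along it. If $\gamma$ is an arc, a single point labelled $G$ suffices, since every projective is a retract of some $G^{\oplus l}$. In that case
\begin{equation}\label{eq:H0}
 Z(F)=H_0(Y):=Y/[\Lambda,Y],\qquad Y=Z(F_\gamma;G,G),
\end{equation}
where $\Lambda\cong\End(G)$ is the algebra of graphs in a rectangle around $\gamma$. Cutting $F$ into disks shows that all string-net spaces are finite-dimensional.

\subsection{Changing the framing}
\begin{lemma}[Transport]\label{lem:transport}
Let $f_s$ be a path of framings of $F$ with regular endpoints, whose Gauss maps avoid $\infty$ on $\partial F$. It induces an isomorphism
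\[
 \tau:Z(F,f_0;c)\to Z(F,f_1;c)
\]
which depends only on the homotopy class of the path, and is compatible with concatenation, gluing and diffeomorphisms. If $f_s=(e_s)_*f_0$ for an isotopy $e_s$ starting at the identity and fixed near $\partial F$, then $\tau=(e_1)_*$.
\end{lemma}
\begin{proof}
Perturb the path so that $\infty$ is a regular value of the Gauss map $F\times[0,1]\to S^2$. Its preimage $T$ is a tangle, framed by pulling back $n$. The orientation of $S^2$ orients $T$, so that it runs upwards at positive punctures.

Given a graph $\Gamma$, draw a diagram of $T$ on top of it, labelled $\alpha$ and avoiding the coupons. Insert curls so that the framing points towards the viewer, except near the ends, where $T$ turns vertical. With this convention $T$ is attached along $n_p$ at an upper end $p$, and it continues the $\alpha$-edge of $\Gamma$ at a lower end. Carry the angles along with the vector fields $v_s$, which never vanish at the coupons. Call the resulting graph $\tau(\Gamma)$.

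Now vary $\Gamma$ by a generic isotopy and the path by a generic homotopy. The tangle sweeps out a framed cobordism. So it changes by framed isotopies, by births and deaths of zero-framed unknots, and by saddles. By the remarks after Lemma~\ref{lem:crossing}, only two events need attention.

First, an upper end of $T$ may pass over an edge or over a lower strand of $T$. This is N3. Second, a coupon may pass under $T$ from left to right. The vector field turns through $4\pi$ along a small loop linking $T$ positively. Hence the angle carried along on the right of $T$ exceeds the angle carried along on its left by $4\pi$. This is exactly the change prescribed by Lemma~\ref{lem:crossing}(b).

A relation N2 for $\Gamma$ can be shrunk off the diagram of $T$, and a relation N3 for $\Gamma$ becomes an isotopy of $\tau(\Gamma)$. So $\tau$ is well defined and homotopy invariant. The compatibilities follow from the formula, and the reversed path gives the inverse.

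In the last statement, $T$ is the trace of the punctures under the isotopy. Over a short time interval the transported graph and the pushed-forward graph differ by a small isotopy, and we conclude by subdividing $[0,1]$.
\end{proof}

For a closed surface with an arbitrary framing $f$, we define an element of $Z(\Sigma,f)$ to be a string-net for some regular framing together with a path from that framing to $f$, modulo transport. We may therefore assume that framings are regular whenever this is convenient.

\section{Surgery inside a framed cobordism}\label{sec:surgery}
The presentation in \cite{Juh} identifies diffeomorphic cobordisms, and a diffeomorphism can change a framing. So we keep a framed cobordism $M$ fixed and use the Cerf theory underlying that presentation.

\subsection{Handles and envelopes}
A co-oriented surface in $M$ inherits a framing. An isotopy of such surfaces gives a path of framings, and hence a transport map $\tau$. By the last part of Lemma~\ref{lem:transport}, this map does not depend on how the surfaces are parametrized.

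\begin{definition}
A \emph{$j$-handle} on a co-oriented surface $\Sigma\subset M$ is a ball $H\cong D^j\times D^{3-j}$ on the positive side of $\Sigma$, meeting $\Sigma$ in $F'=\partial D^j\times D^{3-j}$. Put
\[
 F''=D^j\times\partial D^{3-j},\qquad \gamma=\partial F'=\partial F''.
\]
We flatten $H$ along $\gamma$, so that the surgered surface $\Sigma_H=(\Sigma\setminus F')\cup F''$ is smooth and coincides with $\Sigma$ near $\gamma$.

For $j\le2$, an \emph{envelope} of $H$ is a ball $B\supset H$ whose boundary $F'\cup F^\circ$ coincides with $\Sigma$ near $\gamma$, such that $N=\overline{B\setminus H}$ is a collar on $F''$ with rounded corners.
\end{definition}

Thus $\partial N=F''\cup F^\circ$. For $j=0,1,2$ the manifold $N$ is respectively $S^2\times[0,1]$, a solid torus, and a pair of balls. By uniqueness of collars, any two envelopes are isotopic relative to $H$ and to a neighborhood of $\gamma$ in $\Sigma$. We always co-orient $\partial B$ and $\partial N$ inwards.

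\subsection{The moves}
A Morse function on $M$ with distinct critical values, together with a gradient-like vector field, determines up to deformation a \emph{decomposition} of $M$. This is a sequence of co-oriented surfaces running from the incoming to the outgoing boundary, each obtained from the previous one by an isotopy or by a handle.

We use the following result. It is due to Cerf \cite{Cerf70}, with the control of indices given by Gay and Kirby \cite[Section 4]{GK}. See \cite[Section 2]{Juh} for the translation of paths of functions into moves.

\begin{theorem}\label{thm:cerf}
Let $M$ be a connected 3-dimensional cobordism with both ends non-empty. Then $M$ has a Morse function with critical points of index $1$ and $2$ only, and any two such functions are joined by a generic path which introduces no other indices. Their decompositions are therefore related by the following moves.
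\begin{enumerate}
\item[M1.] Deform the surfaces, handles and isotopies continuously in $M$, or subdivide an isotopy.
\item[M2.] Exchange the order of two disjoint handles attached to the same surface.
\item[M3.] Create or cancel a $1$-handle followed by a $2$-handle whose attaching circle meets the belt circle once. The pair is replaced by an isotopy pushing a disk across a ball containing it.
\end{enumerate}
\end{theorem}

\section{String-nets as a TQFT}\label{sec:tqft}
A family of functionals $t_N:Z(\partial N)\to k$, for framed 3-manifolds $N$ of a given diffeomorphism type, is \emph{natural} if it is preserved by diffeomorphisms and by transport along homotopies of the framing of $N$. It is then also preserved by isotopies of $N$ inside a framed manifold. We construct natural functionals for balls and for solid tori, and obtain the handle maps from them by duality.

\subsection{The ball}
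\begin{lemma}\label{lem:ball}
Framed balls carry natural functionals $t_B\ne0$, and $Z(\partial B)$ is one-dimensional. If $\partial B$ is a union of two disks $D$ and $D^\circ$, and $c$ is a projective labelling of their common boundary, then the pairing
\[
 Z(D;c)\times Z(D^\circ;c)\to k,\qquad (x,y)\mapsto t_B(x\cup y)
\]
is perfect.
\end{lemma}
\begin{proof}
Let $B_0\subset\R^3$ be the unit ball with the standard framing. Its boundary has one positive puncture. Identify the complement of the puncture with the plane, so that $v$ is homotopic to the vertical field and the $\alpha$-edge runs upwards to infinity. Let $D$ be a square in this plane, and let $P$ be the tensor product of the labels in $c$. By Lemma~\ref{lem:disk}, the spaces of $D$ and $D^\circ$ are $\Hom(\one,P)$ and $\Hom(P,\alpha)$.

Consider a collar graph which carries a strand $X$ around the bottom of $D$. It acts on the first space by $R_X$. It acts on the second by $R'_X$, as one sees by sweeping the strand across the puncture. By Lemma~\ref{lem:glue}, functionals on $Z(\partial B_0)$ are therefore the natural pairings satisfying Lemma~\ref{lem:crossing}(c). These are exactly the multiples of $t$. Let $t_{B_0}$ correspond to $t$.

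For any framed ball $B$, choose an oriented diffeomorphism with $B_0$ and a path of framings of $B_0$ from the standard one to the given one. Define $t_B$ by transport. The space of framings of $B_0$ is homotopy equivalent to $SO(3)$. Its fundamental group is generated by pushing the standard framing forward along a full rotation of $B_0$. By the last part of Lemma~\ref{lem:transport}, this loop acts trivially, so the choice of path is irrelevant. The same statement shows that the choice of diffeomorphism is irrelevant, since the group of oriented diffeomorphisms of $B_0$ is connected \cite{Cerf68}. Hence $t_B$ is well defined and natural.

It remains to prove perfectness in general. Suppose we move the common boundary of $D$ and $D^\circ$ across a puncture, along an arc. This adds a point $\alpha^{\pm1}$ to $c$. By Lemma~\ref{lem:disk}, gluing on the strip around the arc identifies the old and new spaces on each side, and it preserves the pairing. So we may assume that $D$ has no punctures.

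Framings of $B$ with no puncture on $D$ form a connected space. Indeed, restriction to $D$ is a fibration with contractible fibers, and the framings of $D$ without punctures form a space homotopy equivalent to a circle. We can therefore transport both disks to the standard situation, where the pairing is $t$.
\end{proof}

\subsection{The cutting move and its dual}
\begin{lemma}\label{lem:handle}
Let $j\in\{1,2\}$. Suppose that the complements $N$ of $j$-handles in their envelopes carry natural functionals $t_N$, and that these pair $Z(F'';c)$ perfectly with $Z(F^\circ;c)$ for every projective $c$. For a $j$-handle $H$, define $h:Z(F';c)\to Z(F'';c)$ by
\begin{equation}\label{eq:handle}
 t_N\bigl(h(x)\cup y\bigr)=t_B(x\cup y)\qquad\text{for all } y\in Z(F^\circ;c).
\end{equation}
Then $h$ is independent of the envelope $B$. The formula $x\cup z\mapsto h(x)\cup z$ defines a map $Z(H):Z(\Sigma)\to Z(\Sigma_H)$. It commutes with gluing, with homotopies of the ambient framing, and with isotopies of the pair $(\Sigma,H)$.
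\end{lemma}
\begin{proof}
An isotopy between two envelopes transports $y$ and preserves both sides of \eqref{eq:handle}. So $h$ is independent of the envelope.

Let $\kappa$ be a graph in a collar of $\gamma$. Since $t_N$ and $t_B$ are defined on closed surfaces, we have
\[
 t_N\bigl((h(x)\cup\kappa)\cup y\bigr)=t_B\bigl(x\cup(\kappa\cup y)\bigr)=t_N\bigl(h(x\cup\kappa)\cup y\bigr).
\]
Hence $h(x\cup\kappa)=h(x)\cup\kappa$. By Lemma~\ref{lem:glue}, $Z(H)$ is well defined, and it clearly commutes with gluing. The same calculation shows that $Z(H)$ is unchanged if we move $\gamma$ within the region where $\Sigma$ and $\Sigma_H$ coincide, even across punctures.

A generic homotopy of framings can be divided into intervals, on each of which some position of $\gamma$ stays free of punctures. On such an interval transport commutes with gluing and preserves $t_B$ and $t_N$. By \eqref{eq:handle} it commutes with $h$. Finally, an isotopy of $(\Sigma,H)$ extends to an ambient isotopy, and pulling back the framing along it reduces this case to the previous one.
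\end{proof}

For $j=2$ the hypothesis holds by Lemma~\ref{lem:ball}, with $t_N$ the product of the functionals of the two balls. The resulting map is the \emph{cutting move}: it cuts the strands crossing the attaching annulus and ends them on dual bases.

For a framed solid torus $V$, let $H\subset V$ be a $2$-handle around a meridian disk. Its complement $B'$ is a ball, and we put
\begin{equation}\label{eq:torus}
 t_V=t_{B'}\circ Z(H).
\end{equation}
Meridian disks are unique up to isotopy, so $t_V$ is well defined and natural. To verify the hypothesis for $j=1$, we need an algebraic fact.

\begin{lemma}\label{lem:proj}
Let $Q$ be projective and let $X$ be any object. Then
\[
 \Hom(\one,X\otimes G\otimes Q\otimes G)
\]
is a projective module over $\End(G)\otimes\End(G)$, and it is an exact functor of $X$.
\end{lemma}
\begin{proof}
Exactness holds because $G\otimes Q\otimes G$ is projective. Since $Q$ is a retract of $Q\otimes Q^*\otimes Q$, we may assume that $Q=Q_1\otimes Q_2$ with both factors projective.

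Let $C^{\mathrm{rev}}$ be $C$ with the reversed tensor product. The Deligne product $C\boxtimes C^{\mathrm{rev}}$ is a finite tensor category with projective generator $G\boxtimes G$. The functor $U\boxtimes U'\mapsto U\otimes U'$ is exact, so it has a left adjoint. Hence there is an object $K$ with
\[
 \Hom(\one,X\otimes U\otimes U')\cong\Hom(K,U\boxtimes U')
\]
naturally in $U$ and $U'$. Our module is therefore
\[
 \Hom\bigl(K,(G\boxtimes G)\otimes(Q_1\boxtimes Q_2)\bigr)\cong\Hom(K',G\boxtimes G),
\]
where $K'$ is the tensor product of $K$ with a dual of $Q_1\boxtimes Q_2$. The object $K'$ is projective, so it is a retract of a sum of copies of $G\boxtimes G$. The module is thus a retract of a free module.
\end{proof}

\begin{lemma}\label{lem:annulus}
Let the boundary of a framed solid torus $V$ be the union of two annuli $F$ and $F^\circ$ meeting in two longitudes, and let $c$ be a projective labelling of the longitudes. Then $t_V$ pairs $Z(F;c)$ perfectly with $Z(F^\circ;c)$.
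\end{lemma}
\begin{proof}
In \eqref{eq:torus} choose a thin handle whose attaching annulus contains no punctures or labelled points, and meets each of $F$ and $F^\circ$ in one rectangle. Let $\Lambda$ and $\Lambda^\circ$ be the algebras of these two rectangles. Let $Y$ and $Y^\circ$ be the string-net spaces of the complementary rectangles, with one point labelled $G$ on each cut side. By \eqref{eq:H0},
\[
 Z(F;c)=H_0(Y),\qquad Z(F^\circ;c)=H_0(Y^\circ).
\]

Let $W_0$ and $W_1$ be the spaces of the two disks created by the surgery, each with two boundary points labelled $G$. Choose sides so that $W_1$ is a $\Lambda$-$\Lambda^\circ$-bimodule and $W_0$ is a $\Lambda^\circ$-$\Lambda$-bimodule. By Lemma~\ref{lem:disk}, each has the form $\Hom(G',G)$ with $G'\cong G$, and is free of rank one on either side.

The cutting move sends the two parallel $G$-strands in the attaching annulus to an element $\Omega=\sum_i w^1_i\otimes w^0_i$ of $W_1\otimes W_0$. A coupon on either strand can be pushed out of either end of the annulus. So for $\lambda\in\Lambda$ and $\mu\in\Lambda^\circ$,
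\[
 \sum_i\lambda w^1_i\otimes w^0_i=\sum_i w^1_i\otimes w^0_i\lambda,\qquad
 \sum_i w^1_i\mu\otimes w^0_i=\sum_i w^1_i\otimes\mu w^0_i .
\]
By \eqref{eq:handle} and Lemma~\ref{lem:ball}, $\Omega$ represents a perfect pairing, so it is a non-degenerate tensor. It therefore identifies $W_0$ with the dual bimodule $W_1^*$.

The surgered surface is a sphere made of the two complementary rectangles and the two new disks. Lemmas~\ref{lem:glue} and~\ref{lem:ball} give an isomorphism of bimodules
\[
 Y^*\cong W_1\otimes_{\Lambda^\circ}Y^\circ\otimes_{\Lambda^\circ}W_0 .
\]
The dual of $H_0(Y)$ is the space $H^0(Y^*)$ of elements commuting with $\Lambda$. Under these identifications, our pairing is the map
\[
 H_0(Y^\circ)\to H^0\bigl(W_1\otimes_{\Lambda^\circ}Y^\circ\otimes_{\Lambda^\circ}W_0\bigr),\qquad y\mapsto\sum_i w^1_i\otimes y\otimes w^0_i .
\]

This formula makes sense for any $\Lambda^\circ$-bimodule in place of $Y^\circ$, and it is natural in the bimodule. For the free bimodule $\Lambda^\circ\otimes\Lambda^\circ$, the source is $\Lambda^\circ$ and the target is $H^0(W_1\otimes W_1^*)=\End_\Lambda(W_1)$. The map is then the right action of $\Lambda^\circ$ on $W_1$, and it is bijective because $W_1$ is free of rank one on either side. So the map is bijective for every projective bimodule.

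By Lemma~\ref{lem:disk}, $Y^\circ$ is one of the modules of Lemma~\ref{lem:proj}, with the two actions twisted by automorphisms. Hence $Y^\circ$ is projective.
\end{proof}

\subsection{The string-net TQFT}
\begin{definition}\label{def:maps}
We assign linear maps to the steps of a decomposition as follows.
\begin{itemize}
\item (Isotopy) The transport map $\tau$.
\item ($1$-handle) The map $Z(H)$ of Lemma~\ref{lem:handle}, which exists by Lemma~\ref{lem:annulus}.
\item ($2$-handle) The cutting move $Z(H)$.
\item ($3$-handle) The functional $t_H$, applied to the sphere $\partial H$.
\end{itemize}
\end{definition}

To decide when $0$-handles can be added, let $N\cong S^2\times[0,1]$ be framed, with both boundary spheres incoming. Attach a $1$-handle $H$ along a radial arc. Its complement $B'$ is a ball, and we put $t_N=t_{B'}\circ Z(H)$. Radial arcs are isotopic, so $t_N$ is natural. Since $\pi_2(SO(3))=0$, all framings of $S^2$ are homotopic, and so are all framings of $N$. Thus $t_N$ is a pairing between two one-dimensional spaces, and whether it vanishes depends only on $C$.

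\begin{lemma}\label{lem:birth}
The pairing $t_N$ is non-zero if and only if $C$ is semisimple of non-zero global dimension.
\end{lemma}
\begin{proof}
Write the two spheres as $D_1\cup E_1$ and $D_2\cup E_2$, where $D_1$ and $D_2$ are the attaching disks of $H$. The surgered sphere is $E_1\cup F''\cup E_2$. The disks $D_1$ and $F''\cup E_2$ have the same boundary and coincide near it. So their tangent planes form a trivial bundle over their union, and we may choose the framing so that neither has punctures.

Suppose that $C$ is not semisimple, so that $\one$ is not projective. The space of the first sphere is spanned by $\iota\cup z$, where $\iota\in Z(D_1;I)$ is the inclusion $\one\to I$ and $z\in Z(E_1;I)$ is suitably chosen. The space of the second is spanned by some $w\cup u$ with $w\in Z(D_2;Q)$, $u\in Z(E_2;Q)$ and $Q$ projective.

Put $\Phi(X)=Z(F'';X,Q)$. By \eqref{eq:H0}, this is $H_0$ of the bimodule in Lemma~\ref{lem:proj}. Short exact sequences of projective bimodules split, so $\Phi$ is an exact functor of $X$. Choose an exact sequence $0\to\one\to I\to G^{\oplus l}$. Since $h$ commutes with attaching coupons, the element $h(\iota\otimes w)\in\Phi(I)$ maps to zero in $\Phi(G^{\oplus l})$. So it comes from some $\kappa\in\Phi(\one)$.

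Now $\kappa\cup u$ is a combination of closed graphs in the disk $F''\cup E_2$, each containing a projective edge. The value of such a graph is an endomorphism of $\one$ factoring through a projective object, so it is zero. There is an edge labelled $I$ outside this disk. Hence N2 applies, and $t_N=0$.

Suppose next that $C$ is semisimple. Then $\one$ is projective, $\alpha\cong\one$, and we may use empty boundary conditions. Every simple object $X_i$ admits a label. Let $d(X)$ be the value of a loop labelled $X$ running parallel to $\partial D_1$. The global dimension of $C$ is $\sum_i d(X_i)d(X_i^*)$.

Let $w$ span $Z(D_2;\emptyset)$, and put $\omega=h(\emptyset\otimes w)\in Z(F'';\emptyset)$. By \eqref{eq:handle} and Lemma~\ref{lem:ball}, $\omega\ne0$. By \eqref{eq:H0}, the core loops $[X_i]$ form a basis of $Z(F'';\emptyset)$. The coefficient of $[\one]$ in a product $[X_i^*][X_j]$ of parallel loops is $\delta_{ij}$, because the cap and cup which split off the unit are fixed by $\rho$.

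Since $h$ commutes with attaching collars, $[X]\,\omega=d(X)\,\omega$. Take $X=X_i^*$ and compare coefficients of $[\one]$. We find that $\omega$ is a Kirby loop:
\[
 \omega=a\sum_i d(X_i^*)[X_i],\qquad a\ne0 .
\]
In the disk $F''\cup E_2$ it evaluates to $a\sum_i d(X_i^*)d(X_i)$. By Lemma~\ref{lem:ball}, $t_N$ is non-zero exactly when this number is.
\end{proof}

\begin{theorem1*}
For every finite tensor category $C$, the string-net spaces $Z_C(\Sigma)$ are finite-dimensional, $Z_C(S^2)$ is one-dimensional, and the maps of Definition~\ref{def:maps} make $Z_C$ a non-compact framed TQFT. It extends to all framed cobordisms if and only if $C$ is semisimple of non-zero global dimension.
\end{theorem1*}
\begin{proof}
The statements about dimensions follow from Lemmas~\ref{lem:disk}, \ref{lem:glue} and~\ref{lem:ball}. Let $M$ be connected with both ends non-empty. Define $Z(M)$ by composing the maps of a decomposition into $1$- and $2$-handles. We check the moves of Theorem~\ref{thm:cerf}.

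\medskip\noindent\underline{M1.} Transport is homotopy invariant and compatible with concatenation. By Lemma~\ref{lem:handle}, the handle maps commute with it.

\medskip\noindent\underline{M2.} Cut the surface along the boundaries of both attaching regions. On the pieces, both composites are given by the two local maps $h$ and by the identity on the remaining piece.

\medskip\noindent\underline{M3.} Let $H_1$ and $H_2$ be the cancelling handles. Together they replace a disk $D\subset\Sigma$ by a disk $D'$ with the same boundary. Choose a ball $B$ containing both handles, with $\partial B=D\cup D^\circ$, such that their complement $B'$ is a ball with $\partial B'=D'\cup D^\circ$. Then $B$ is an envelope of $H_1$, and $H_2$ is a neighborhood of a meridian disk of the solid torus $V=\overline{B\setminus H_1}$. Let $c$ be projective, and let $x\in Z(D;c)$ and $y\in Z(D^\circ;c)$. By \eqref{eq:torus}, \eqref{eq:handle} and naturality of the ball functional,
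\[
 t_{B'}\bigl(Z(H_2)Z(H_1)x\cup y\bigr)=t_V\bigl(Z(H_1)x\cup y\bigr)=t_B(x\cup y)=t_{B'}(\tau x\cup y).
\]
Lemma~\ref{lem:ball} gives $Z(H_2)Z(H_1)x=\tau x$. By Lemma~\ref{lem:glue}, the same identity holds on $Z(\Sigma)$.

\medskip
So $Z(M)$ is independent of the decomposition. It is invariant under framed diffeomorphisms and under homotopies of the framing relative to the boundary, because each step is. For a disconnected cobordism we take the tensor product over the components. Concatenating decompositions shows that $Z$ respects composition, and product cylinders give identity maps.

\medskip\noindent\underline{$3$-handles.} Now let $M$ be any cobordism whose components have non-empty incoming boundary. Remove some balls from its interior, at least one from each component without outgoing boundary. Regard the new spheres as outgoing, and cap them with the ball functionals. By naturality, the positions of the balls do not matter.

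It remains to see that removing one more ball $B_1$ has no effect. Move $B_1$ close to an outgoing end. Then removing it amounts to attaching a $2$-handle $H$ which splits off $\partial B_1$ from a disk $D$. Take an envelope $B$ of $H$ with $\partial B=D\cup D^\circ$, so that $N=B_1\sqcup B'$. By \eqref{eq:handle},
\[
 t_{B'}\bigl((t_{B_1}\otimes\id)Z(H)x\cup y\bigr)=t_B(x\cup y)=t_{B'}(\tau x\cup y).
\]
As before, this shows that $(t_{B_1}\otimes\id)Z(H)=\tau$. So $Z(M)$ is well defined. Balls can be removed separately from the two factors of a composite, so $Z$ is a symmetric monoidal functor.

\medskip\noindent\underline{$0$-handles.} Suppose that $Z$ extends to all cobordisms. Filling one end of $N\cong S^2\times[0,1]$ with a $0$-handle gives a ball, whose functional is non-zero. So $t_N\ne0$, and Lemma~\ref{lem:birth} applies.

Conversely, suppose that $t_N\ne0$. For a $0$-handle $H$ with envelope $B$, define $u_H\in Z(\partial H)$ by
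\[
 t_N(u_H\otimes y)=t_B(y)\qquad\text{for all } y\in Z(\partial B).
\]
This element exists, is unique, and is natural. Let $H_1$ be a $1$-handle joining $\partial H$ to a disk $D$ in another surface. Choose $B$ with $\partial B=D\cup D^\circ$ so that $H_1$ is radial in $N$, with complement $B'$. Then
\[
 t_{B'}\bigl(Z(H_1)(u_H\otimes x)\cup y\bigr)=t_N\bigl(u_H\otimes(x\cup y)\bigr)=t_B(x\cup y)=t_{B'}(\tau x\cup y),
\]
so the two handles cancel. We now extend $Z$ as in the previous step, this time regarding the new spheres as incoming and inserting the vectors $u_H$.
\end{proof}

\subsection{Spin and oriented theories}
\begin{theorem2*}
There is a scalar $q\in k^\times$, determined by $C$, such that changing the framing of $M$ in a ball by a generator of $\pi_3(SO(3))$ multiplies $Z_C(M)$ by $q^{\pm1}$. The theory descends to spin cobordisms if and only if $q=1$, and this holds whenever $C$ is unimodular.
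\end{theorem2*}
\begin{proof}
Take $q$ as defined after Lemma~\ref{lem:crossing}. We may assume that the ball is small, lies in a product region of a decomposition, and misses the tangle $T$. The projection $SO(3)\to S^2$ is an isomorphism on $\pi_3$. So the change adds to $T$ a framed link in a ball, whose total self-linking number is the Hopf invariant $\pm1$. Such a link evaluates to $q^{\pm1}$.

This change preserves the spin structure, and $Z_C(S^2\times[0,1])\ne0$. So descent forces $q=1$. For the converse, every spin surface comes from a framed one. Since $\pi_2(SO(3))=0$, every spin cobordism between framed surfaces comes from a framed cobordism. Two such framings differ, up to homotopy, by a class in $H^3(M,\partial M;\pi_3(SO(3)))$, that is, by changes in balls. The spin bordism category is thus equivalent to the quotient of the framed one by these changes, and $Z_C$ factors through this quotient when $q=1$.

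If $C$ is unimodular, the normalized label $\alpha$ is isomorphic to $\one$ in $C^\rho$. Since $r_\one=\id$, we get $q=1$.
\end{proof}

\begin{remark}\label{rem:q}
If $C$ is pivotal, then $q$ is the pivotal dimension of $\alpha$ or its inverse. To see this, rotate the standard framing of $B_0$ once about the axis through $\infty$. Transport along this loop is trivial, by Lemma~\ref{lem:ball}. It also inserts one curl and changes every angle by $\pm2\pi$. Represent the generator of $Z(\partial B_0)$ by coupons $\one\to P\to\alpha$, with the pivotal label on $P$. The change of angles multiplies it by the factor relating our normalized $\varphi_\alpha$ to the pivotal structure, which is the dimension of $\alpha$ or its inverse.
\end{remark}

\begin{definition}\label{def:twisted}
A \emph{twisted pivotal structure} on $C$ is an invertible label $\beta$ whose loops have value $1$, together with crossings $b_X:\beta\otimes X\to X\otimes\beta$, such that $b_\beta=\id$ and parts (a) and (b) of Lemma~\ref{lem:crossing} hold with $2\pi$ in place of $4\pi$.
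\end{definition}

Thus the double dual functor is identified monoidally with conjugation by an invertible object, as in \cite{HSS}, and the self-crossing of $\beta$ is trivial. A pivotal structure is the case $\beta=\one$.

To define $Z_\beta$, we repeat Section~\ref{sec:nets} with the framing replaced by a vector field $v$ with non-degenerate zeros. The punctures are the zeros of $v$, their signs are their indices, and they are attached to $\beta$-edges. Curls of $\beta$ have value $1$, so the directions $n_p$ and the framing of the zero tangle $T$ play no role. The proofs of Lemmas~\ref{lem:disk}, \ref{lem:glue} and~\ref{lem:transport} apply with $2\pi$ in place of $4\pi$. Vector fields form a contractible space, so transport gives a canonical space $Z_\beta(\Sigma)$ for each closed oriented surface $\Sigma$.

\begin{theorem3*}
Let $\beta$ be a twisted pivotal structure on $C$. Then $Z_\beta(S^2)\neq0$ if and only if $\beta\otimes\beta\cong\alpha$ compatibly with crossings. In that case $Z_\beta$ extends to a non-compact oriented TQFT whose pull-back to framed cobordisms is $Z_C$. For spherical $C$ and $\beta=\one$ this is the TQFT of \cite{CGPV}. For a spherical fusion category over $\mathbb C$ it is the TQFT of \cite{Bar}, and hence the Turaev-Viro theory.
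\end{theorem3*}
\begin{proof}
Perturb $v_0$ to a field $v_1$ with two simple zeros near $\infty$. As in Lemma~\ref{lem:ball}, functionals on $Z_\beta(S^2)$ are the natural pairings
\[
 \Hom(P,\beta\otimes\beta)\times\Hom(\one,P)\to k
\]
that satisfy Lemma~\ref{lem:crossing}(c) for the double crossing. By Lemma~\ref{lem:pairing} and the Yoneda lemma, a natural pairing has the form $(w,u)\mapsto t(\eta w,u)$ for a morphism $\eta:\beta\otimes\beta\to\alpha$. It satisfies (c) exactly when $\eta$ intertwines the crossings. Both objects are simple, so the first claim follows.

Suppose that such an isomorphism $\eta$ exists. In the preceding subsections, replace the ambient framing by a choice of vector fields on the surfaces under consideration, agreeing wherever these surfaces coincide. Such choices form a contractible space. Lemma~\ref{lem:ball} holds with the same proof: independence of the path is now automatic, and vector fields without zeros on a given disk form a connected space. The later arguments use only this lemma and Lemmas~\ref{lem:disk}, \ref{lem:glue}, \ref{lem:transport} and~\ref{lem:proj}. So they give a non-compact oriented TQFT. It extends to all oriented cobordisms when $C$ is semisimple of non-zero global dimension.

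On a framed surface, using $v_1$ in place of $v_0$ splits each puncture in two, and it doubles the tangle $T$. Splitting the $\alpha$-edges by $\eta^{-1}$ therefore defines a map $Z_C\to Z_\beta$ which commutes with gluing and transport. It is bijective on disks, and hence on all surfaces. It preserves the ball functionals, so by \eqref{eq:handle} it commutes with the handle maps.

Finally, let $C$ be spherical, with modified trace $\mathsf t$. Then $(w,u)\mapsto\mathsf t_P(uw)$ is a natural perfect pairing, so $\alpha=\one$ and we may take this pairing as $t$. The partial trace properties of $\mathsf t$ say that $r$ is trivial on the labels given by the pivotal structure. So $\beta=\one$ satisfies the hypothesis. Restricting to these labels changes no string-net space, by Lemmas~\ref{lem:disk} and~\ref{lem:glue}, and for these labels the angles and punctures are irrelevant. Hence $Z_\one(\Sigma)$ is the admissible skein module of \cite{CGPV}.

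The surgery maps of \cite{CGPV} modify a graph only near the handle. They form a TQFT whose value on a ball is $t_B$, so they satisfy \eqref{eq:handle}, first for $j=2$ and then for $j=1$. They therefore coincide with ours. The same argument applies to the maps of \cite{Bar}, where $\mathsf t$ is the categorical trace and the $0$-handle map is determined by cancellation. That theory is the Turaev-Viro theory by \cite[Theorem 2]{Bar}.
\end{proof}

\begin{example}
Let $k=\mathbb C$, and let $T_\zeta$ be the Taft algebra at a root of unity $\zeta$ of odd order $l>1$. Its category of modules is pivotal and not unimodular, and $\alpha$ has dimension $\zeta^{\pm1}$. By Remark~\ref{rem:q}, $q$ has order $l$. So the framing in Theorem~\ref{thm1} cannot be weakened to a spin structure or an orientation.

For modules over $T_\zeta\otimes T_{\zeta^{-1}}$ the two dimensions cancel, and $q=1$. Restricted to pivotal labels, $(\alpha,r)$ is an invertible object of the Drinfeld center. Such objects are given by a character and a grouplike element, so $(\alpha,r)$ has odd order, say $2m-1$. Then $\beta=\alpha^m$ is a twisted pivotal structure with $\beta\otimes\beta\cong\alpha$. Theorem~\ref{thm3} thus gives a non-compact oriented TQFT from a category which is not unimodular.
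\end{example}

\begin{thebibliography}{99}
\bibitem{Bar} B.~Bartlett. Three-dimensional TQFTs via string-nets and two-dimensional surgery. arXiv:2206.13262.
\bibitem{BCG} N.~Bridges, S.~Cui and N.~Geer. Chromatic spherical and renormalized Reshetikhin-Turaev invariants for Drinfeld centers. arXiv:2611.06708.
\bibitem{Cerf68} J.~Cerf. \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}. Lecture Notes in Math. 53, Springer, 1968.
\bibitem{Cerf70} J.~Cerf. La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie. \emph{Publ. Math. IH\'ES} 39, 1970.
\bibitem{CNW} L.~Chang, S.-H.~Ng and Y.~Wang. Generalizations of Frobenius-Schur indicators from Kuperberg invariants. arXiv:2506.07409.
\bibitem{CGPV} F.~Costantino, N.~Geer, B.~Patureau-Mirand and A.~Virelizier. Non-compact (2+1)-TQFTs from non-semisimple spherical categories. arXiv:2302.04509.
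\bibitem{DSPS} C.~Douglas, C.~Schommer-Pries and N.~Snyder. Dualizable tensor categories. \emph{Mem. Amer. Math. Soc.} 268, 2020.
\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik. \emph{Tensor categories}. Math. Surveys and Monographs 205, AMS, 2015.
\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik. An analogue of Radford's $S^4$ formula for finite tensor categories. \emph{Int. Math. Res. Not.}, 2004.
\bibitem{FSS} J.~Fuchs, G.~Schaumann and C.~Schweigert. Eilenberg-Watts calculus for finite categories and a bimodule Radford $S^4$ theorem. \emph{Trans. Amer. Math. Soc.} 373, 2020.
\bibitem{GK} D.~Gay and R.~Kirby. Indefinite Morse 2-functions; broken fibrations and generalizations. \emph{Geom. Topol.} 19, 2015.
\bibitem{GKP} N.~Geer, J.~Kujawa and B.~Patureau-Mirand. M-traces in (non-unimodular) pivotal categories. \emph{Algebr. Represent. Theory} 25, 2022.
\bibitem{Hai} B.~Ha\"ioun. Defining extended TQFTs via handle attachments. arXiv:2412.14649.
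\bibitem{HSS} B.~Ha\"ioun, W.~Stewart and F.~Sytilidis. String nets for twisted pivotal categories. arXiv:2605.28650.
\bibitem{JS} A.~Joyal and R.~Street. The geometry of tensor calculus, I. \emph{Adv. Math.} 88, 1991.
\bibitem{Juh} A.~Juh\'asz. Defining and classifying TQFTs via surgery. \emph{Quantum Topol.} 9, 2018.
\bibitem{Kir} A.~Kirillov Jr. String-net model of Turaev-Viro invariants. arXiv:1106.6033.
\bibitem{KST} H.~Kn\"otzele, C.~Schweigert and M.~Traube. Twisted Drinfeld centers and framed string-nets. \emph{Quantum Topol.} 15, 2024.
\bibitem{Kup} G.~Kuperberg. Noninvolutory Hopf algebras and 3-manifold invariants. \emph{Duke Math. J.} 84, 1996.
\bibitem{MSWY} L.~M\"uller, C.~Schweigert, L.~Woike and Y.~Yang. The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets. \emph{Adv. Math.} 488, 2026.
\bibitem{Run} I.~Runkel. String-net models for non-spherical pivotal fusion categories. arXiv:1907.12532.
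\bibitem{RST} I.~Runkel, C.~Schweigert and Y.~H.~Tham. Excision for spaces of admissible skeins. arXiv:2407.09302.
\bibitem{Shi} K.~Shimizu. The pivotal cover and Frobenius-Schur indicators. \emph{J. Algebra} 428, 2015.
\bibitem{Wal} K.~Walker. TQFTs. Notes, 2006; and A universal state sum, arXiv:2104.02101.
\end{thebibliography}

\end{document}
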